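\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\Z{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\fU{\mathfrak U}
\newcommand\RF{\mathrm R}
\newcommand\HH{\mathrm H}
\newcommand\str[1]{{}^*#1}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{lemmadefi}[defi]{Lemma/Definition}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{propdefi}[defi]{Proposition/Definition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}

\title[The coherence theorem for enlargements]
{A short proof of the coherence theorem for enlargements of schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
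We give a short proof of the theorem of Br\"unjes and Serp\'e that, over an
internal field, the passage from schemes to *schemes commutes with higher
direct images of coherent sheaves under proper morphisms. The proof consists in
splitting a \v Cech complex over a finitely generated subring of the field, and
it treats all proper morphisms at once.
\end{abstract}

\maketitle

\section{Introduction}

A field in a nonstandard universe can have positive characteristic when seen
from the inside and characteristic zero when seen from the outside. Over such an
internal field $k$ there are two kinds of algebraic geometry, that of ordinary
schemes and that of *schemes, and a comparison between them lets one move
statements from one characteristic to the other.

In \cite{BS}, Br\"unjes and Serp\'e set up this comparison by means of a functor
$N$, which takes schemes of finite type to *schemes and coherent sheaves to
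*coherent sheaves. The central cohomological result is their \emph{coherence
theorem} \cite[7.5]{BS}: for every internal field $k$, every proper morphism
$f:X\to Y$ of $k$-schemes of finite type, every coherent sheaf $\cF$ on $X$ and
every $n\in\Z$, the canonical morphism
\[
  N\,\RF^nf_*\cF\longrightarrow\RF^n(Nf)_*\,N\cF
\]
is an isomorphism. Their proof needs the exactness of $N$, which they deduce
from the flatness theorem of van den Dries and Schmidt \cite{DS}. It then runs
through four cases: projective space, by computing the cohomology of the sheaves
$\cO(m)$ and descending induction; closed immersions; projective morphisms; and
proper morphisms, by d\'evissage, Chow's lemma and Leray spectral sequences.

We replace these steps by one observation. Choose a model of $f$ and $\cF$ over
a finitely generated subring $A$ of $k$, and look at its \v Cech complex over an
affine open subset of the target. After inverting one element of $A$, the terms
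and the cohomology of this complex are free $A$-modules. So the complex
\emph{splits}, and its cohomology commutes with every base change. Base change
along $A\to k$ shows that the higher direct image of the model is a model of
$\RF^nf_*\cF$, and internal base change along $\str{A}\to k$ then gives the
theorem.

Apart from transfer, we quote only the existence of models, the computation of
cohomology by \v Cech complexes, and the coherence of higher direct images under
proper morphisms. The first and the last of these are already needed for the
expression $N\,\RF^nf_*\cF$ to make sense. No result of \cite{BS} is assumed, and
we include a proof of generic freeness.

The ingredients have a history. Applying a base change theorem to a model twice,
once externally and once internally, is how Br\"unjes and Serp\'e later proved
the \'etale analogue of their theorem \cite[\S2]{BSet}. For coherent sheaves, the
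closest argument we know is Arapura's \cite[1.11]{Ar}. He computes the cohomology
of an ultraproduct of fibres of a projective family by shrinking the base and
invoking Grothendieck's theorem on cohomology and base change. This corresponds
to the case where $Y$ is a point; that theorem requires flatness over the target,
which for general $Y$ no choice of model provides. Earlier, Schoutens
\cite[\S2]{Sch} had compared the \v Cech complex of a complex variety with those
of its approximations in characteristic $p$, relying on \cite{DS}. Finally, the
results of our third section are known, and arguments of this kind are familiar
from reduction modulo $p$ and from local cohomology (compare \cite{Hara,Ko,Sm}).
What we add is that they suffice for the coherence theorem in its full
generality.

Section 2 recalls the construction of $N$. Section 3 takes place in the standard
world and contains the splitting argument. In section 4 we prove the coherence
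theorem and check that our isomorphism is the morphism defined in \cite{BS}.

\section{Models and the functor $N$}

We work in the setting of \cite[\S2]{BS}. Thus $\cR$ is a small full category of
commutative rings containing a copy of each finitely generated ring, and $*$ is
an enlargement of a superstructure which contains $\cR$, the finitely presented
schemes over its objects, and their sheaves of modules in a fixed universe.
A \emph{*ring} is an object of $\str{\cR}$, and a \emph{*field} is a *ring which
is a field. We identify finitely generated rings with their copies in $\cR$.
Operations on *schemes and their modules are always the internal ones. Base
change to a ring $R$ is written $Z\mapsto Z_R$, and $s\mapsto s\otimes1$ on
sections.

We use the following facts from \cite[8.5.2, 8.8.2, 8.10.5]{EGA4}. Let $R$ be a
ring. Any finite collection of finitely presented $R$-schemes, finitely presented
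modules on them, and morphisms between these is the base change of a
\emph{model} over a finitely generated subring $A\subseteq R$. If we allow $A$ to
grow, every morphism over $R$ descends to given models, and two morphisms of
models which agree over $R$ become equal. Likewise, if a morphism is proper,
affine, surjective or an open immersion, its model acquires the same property.

The next two statements are the construction of \cite[3.2, 3.4, 5.2]{BS} in
condensed form.

\begin{lemma}\label{extend}
Let $A$ be a finitely generated ring and $R$ a *ring. Every ring homomorphism
$A\to R$ extends uniquely to an internal homomorphism $\str{A}\to R$.
\end{lemma}

\begin{proof}
Write $A=\Z[t_1,\ldots,t_r]/(g_1,\ldots,g_s)$. Homomorphisms $A\to R$ correspond
to common zeros of the $g_j$ in $R^r$. By transfer, so do internal homomorphisms
$\str{A}\to R$.
\end{proof}

\begin{propdefi}\label{defN}
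Let $Z$ be a finitely presented scheme over a *ring $R$, a finitely presented
module on such a scheme, or a morphism of either. Choose a model $Z_0$ over
$A\subseteq R$, and put
\[
  NZ:=(\str{Z_0})_R,
\]
the internal base change along $\str{A}\to R$. This defines functors $N$ on
schemes and on modules. Up to canonical isomorphism, they are the only ones which
commute with base change along morphisms of *rings and satisfy
$N(Z_{\str{B}})=\str{Z}$ for $Z$ over a ring $B$ in $\cR$.
\end{propdefi}

\begin{proof}
Let $R\to R'$ be a morphism of *rings which maps $A$ into a finitely generated
subring $A'$. By \ref{extend}, the composites $\str{A}\to\str{A'}\to R'$ and
$\str{A}\to R\to R'$ agree, so
\[
  \bigl(\str{((Z_0)_{A'})}\bigr)_{R'}=\bigl((\str{Z_0})_R\bigr)_{R'}.
\]
For $R'=R$ this says that $NZ$ does not change when $A$ grows. By the facts just
recalled, $N$ is therefore well defined and functorial. For general $R'$ it says
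that $N$ commutes with base change. For $A\subseteq B$, the extension of
$A\to\str{B}$ is the enlargement of the inclusion, whence
$N(Z_{\str{B}})=\str{Z}$. Conversely, these two properties force our formula,
because $Z=((Z_0)_{\str{A}})_R$.
\end{proof}

The functor $N$ takes affine schemes, proper morphisms and finite coverings by
quasi-compact open subschemes to their internal counterparts, and it respects
intersections and preimages of such subschemes. Indeed, each of these conditions
holds on a suitable model and is preserved by every base change, hence, by
transfer, by every internal one.

\begin{lemmadefi}\label{eta}
Let $X$ be of finite type over a *field $k$, let $\cF$ be coherent on $X$, and
let $U\subseteq X$ be open. Viewing sections as morphisms $\cO_U\to\cF|_U$ and
applying $N$, we get a map
\[
  \eta:\cF(U)\longrightarrow(N\cF)(NU),\qquad
  s_0\otimes1\longmapsto\str{s_0}\otimes1,
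\]
where $s_0$ is a section of a model. It is $k$-linear and natural in $U$ and
$\cF$. If $U$ is affine, its image generates $(N\cF)(NU)$ over $\cO(NU)$.
\end{lemmadefi}

\begin{proof}
Linearity and naturality can be read off from a model of the finitely many
scalars, sections and morphisms involved. If $U$ is affine, take an affine model
$U_0$ and generators $s_1,\ldots,s_r$ of $\cF_0(U_0)$. The $s_i\otimes1$ are
generators after every base change, so by transfer the $\str{s_i}\otimes1$
generate $(N\cF)(NU)$.
\end{proof}

\section{Splitting the \v Cech complex}

Let $A$ be a noetherian domain. Call an $A$-module \emph{admissible} if it is a
finitely generated module over some finitely generated $A$-algebra. We begin with
Grothendieck's generic freeness lemma \cite[6.9.2]{EGA4}. The proof by leading
coefficients is well known; compare \cite{Bl,CS}.

\begin{lemma}\label{free}
If $M$ is admissible, then $M_a$ is a free $A_a$-module for some nonzero
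$a\in A$.
\end{lemma}

\begin{proof}
The module $M$ is finitely generated over some $P=A[x_1,\ldots,x_r]$. Extensions
of free modules are free, so by induction on the number of generators we may
assume $M=P/I$. List the monomials $m_1<m_2<\cdots$ in degree-lexicographic
order, and let $M_j\subseteq M$ be the $A$-span of the first $j$ of them. Then
$M_j/M_{j-1}\cong A/J_j$, where $J_j$ consists of those $b\in A$ for which $bm_j$
is congruent modulo $I$ to an $A$-linear combination of smaller monomials.
Multiplying such a congruence by a monomial shows that $J_i\subseteq J_j$ if
$m_i$ divides $m_j$.

As $P$ is noetherian, among the monomials $m_j$ with $J_j\neq0$ there are
finitely many such that all others are multiples of these. Choose $a\neq0$ in the
product of the corresponding ideals. Then $a$ lies in every nonzero $J_j$. So
each $(M_j/M_{j-1})_a$ is $0$ or $A_a$, and $M_a=\bigcup_j(M_j)_a$ is free.
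\end{proof}

\begin{lemma}\label{split}
Let $C$ be a bounded complex of $A$-modules whose terms and cohomology modules
are admissible. Then there is a nonzero $a\in A$ such that, for all $n$, the
$A_a$-module $\HH^n(C)_a$ is free and
\[
  \HH^n(C)\otimes_AR\longrightarrow\HH^n(C\otimes_AR)
\]
is bijective for every $A_a$-algebra $R$.
\end{lemma}

\begin{proof}
By \ref{free}, after inverting one element we may assume that all $C^n$ and all
$H^n:=\HH^n(C)$ are free. Let $B^n\subseteq Z^n\subseteq C^n$ be the coboundaries
and cocycles. If $B^{n+1}$ is projective, as it is for large $n$, both sequences
\[
  0\to Z^n\to C^n\to B^{n+1}\to0,\qquad 0\to B^n\to Z^n\to H^n\to0
\]
split. Then $C^n\cong B^n\oplus H^n\oplus B^{n+1}$, and $B^n$ is projective too.
So we have such a decomposition for every $n$, and the differential is
$(b,h,b')\mapsto(b',0,0)$. This description survives tensoring with $R$, which
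proves the claim.
\end{proof}

\begin{defi}\label{chart}
Let $f:X\to Y$ be a proper morphism of schemes. A \emph{chart} $(V,\fU)$ of $f$
is an affine open $V\subseteq Y$ together with a finite affine open covering
$\fU$ of $f^{-1}V$. For a quasi-coherent sheaf $\cF$ on $X$, we write
$C(\fU,\cF)$ for the alternating \v Cech complex.
\end{defi}

Intersections of members of $\fU$ are affine, because $f$ is separated. By
\cite[\S1.4]{EGA3}, the sheaf $\RF^nf_*\cF$ is quasi-coherent, and
\begin{equation}\label{cech}
  (\RF^nf_*\cF)(V)=\HH^n\bigl(C(\fU,\cF)\bigr)
\end{equation}
as $\delta$-functors of $\cF$. If $Y$ is noetherian and $\cF$ is coherent, then
$\RF^nf_*\cF$ is coherent \cite[3.2.1]{EGA3}.

Suppose that $f$ is a morphism of $A$-schemes and that $R$ is an $A$-algebra.
Then $C(\fU_R,\cF_R)=C(\fU,\cF)\otimes_AR$, and the usual base change morphism is
given on $V_R$ by
\begin{equation}\label{beta}
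  \beta_R:(\RF^nf_*\cF)_R\longrightarrow\RF^n(f_R)_*\cF_R,\qquad
  [c]\otimes1\longmapsto[c\otimes1].
\end{equation}

\begin{prop}\label{generic}
Let $f:X\to Y$ be a proper morphism of $A$-schemes of finite type, and let $\cF$
be coherent on $X$. There is a nonzero $a\in A$ such that $\beta_R$ is an
isomorphism for all $n$ and all $A_a$-algebras $R$.
\end{prop}

\begin{proof}
Finitely many charts cover $Y$, so it is enough to consider one chart $(V,\fU)$.
The complex $C(\fU,\cF)$ is bounded. Its $n$-th term is finitely generated over
the product of the coordinate rings of the $(n+1)$-fold intersections, and its
cohomology is finitely generated over $\cO(V)$. So \ref{split} applies.
\end{proof}

\section{The coherence theorem}

Let $k$ be a *field. A finitely generated subring $A\subseteq k$ is a noetherian
domain, and for nonzero $a\in A$ the ring $A_a$ is again such a subring. So we may
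always invert the elements provided by \ref{split} and \ref{generic}.

The first lemma is needed only in order to speak of $\delta$-functors.

\begin{lemma}\label{exact}
The functor $N$ is exact on coherent sheaves over a $k$-scheme of finite type.
\end{lemma}

\begin{proof}
Given an exact sequence $\cF'\to\cF\to\cF''$, choose a model over $A$ which is a
complex, and apply \ref{split} to its sections over each member of a finite
affine open covering. After inverting an element of $A$, the middle cohomology
modules are free and commute with every base change. They vanish over $k$, so
they are zero. Hence the model is exact after every base change, and by transfer
$N\cF'\to N\cF\to N\cF''$ is exact.
\end{proof}

Now let $f:X\to Y$ be a proper morphism of $k$-schemes of finite type, and let
$\cF$ be coherent on $X$. For a chart $(V,\fU)$ of $f$, the pair $(NV,N\fU)$ is a
*chart of $Nf$, and $\eta$ is a $k$-linear map of complexes
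$C(\fU,\cF)\to C(N\fU,N\cF)$. By \eqref{cech} and its transfer, it induces a map
\[
  \HH^n(\eta):(\RF^nf_*\cF)(V)\longrightarrow\bigl(\RF^n(Nf)_*N\cF\bigr)(NV),
  \qquad[c]\longmapsto[\eta c].
\]

\begin{thm}\label{main}
For every coherent $\cF$ and every $n\in\Z$ there is a unique morphism of
$\cO_{NY}$-*modules
\[
  \kappa:N\,\RF^nf_*\cF\longrightarrow\RF^n(Nf)_*\,N\cF
\]
which on every chart satisfies
\begin{equation}\label{char}
  \kappa\circ\eta=\HH^n(\eta).
\end{equation}
It is an isomorphism, and these isomorphisms form an isomorphism of
$\delta$-functors.
\end{thm}

\begin{proof}
Fix finitely many charts which cover $Y$. Choose a model of $f$, $\cF$ and these
charts over $A\subseteq k$, with $f_0$ proper, and put
$\cH_0:=\RF^nf_{0*}\cF_0$. By \ref{generic} we may assume that $\beta_R$ is an
isomorphism for \emph{every} homomorphism $A\to R$. We apply this statement to
$A\to k$, and its transfer to $\str{A}\to k$, and obtain isomorphisms
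\[
  \beta_k:(\cH_0)_k\xrightarrow{\ \sim\ }\RF^nf_*\cF,\qquad
  (\str{\beta})_k:(\str{\cH_0})_k\xrightarrow{\ \sim\ }\RF^n(Nf)_*N\cF.
\]
Since $N((\cH_0)_k)=(\str{\cH_0})_k$ by definition, we get the isomorphism
\[
  \kappa:=(\str{\beta})_k\circ(N\beta_k)^{-1}.
\]

We check \eqref{char} on one of the fixed charts. If $c=c_0\otimes1$ for a
cocycle $c_0$ of the model, then \eqref{beta} and its transfer give
\[
  \kappa(\eta[c])=(\str{\beta})_k\bigl(\str{[c_0]}\otimes1\bigr)
  =[\str{c_0}\otimes1]=[\eta c].
\]
Such classes $[c]$ span $(\RF^nf_*\cF)(V)$ over $k$, because $\beta_k$ is an
isomorphism. So \eqref{char} holds on the fixed charts.

By \ref{eta}, a morphism out of $N\,\RF^nf_*\cF$ is determined by its composites
with $\eta$ on these charts. This proves uniqueness. It also shows that $\kappa$
stays the same if we add another chart to our list, so \eqref{char} holds on all
charts.

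Finally, $\eta$ is natural in $\cF$, and by \ref{exact} a short exact sequence of
coherent sheaves gives short exact sequences of \v Cech complexes on both sides.
Hence the maps $\HH^n(\eta)$ are natural and commute with the connecting maps
$\delta$. Thus on each chart
\[
  \kappa\circ N\delta\circ\eta=\kappa\circ\eta\circ\delta
  =\HH^{n+1}(\eta)\circ\delta=\delta\circ\HH^n(\eta)=\delta\circ\kappa\circ\eta,
\]
and so $\kappa\circ N\delta=\delta\circ\kappa$. The same computation, with the
maps induced by a morphism $\cF\to\cF'$ in place of $\delta$, shows that $\kappa$
is natural.
\end{proof}

The canonical morphism of \cite[7.4]{BS} is defined by derived functors, as
follows. For a *quasi-coherent module $\cG$ on $NX$, let $S\cG$ be the sheaf
$U\mapsto\cG(NU)$ on $X$, and similarly on $Y$. The functor $S$ is exact, as one
sees on affine $U$, and $\eta$ is a morphism $\cF\to SN\cF$. If
$N\cF\to\cI^\bullet$ is a resolution by *injective *quasi-coherent modules, then
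$S\cI^\bullet$ is a flasque resolution of $SN\cF$, and
$f_*S\cI^\bullet=S(Nf)_*\cI^\bullet$. So $\eta$ induces
\[
  \varphi:\RF^nf_*\cF\longrightarrow\RF^nf_*SN\cF=S\,\RF^n(Nf)_*N\cF,
\]
and the canonical morphism $\kappa'$ is defined by the equation
$S\kappa'\circ\eta=\varphi$.

\begin{prop}\label{same}
The isomorphism $\kappa$ is the canonical morphism of \cite{BS}.
\end{prop}

\begin{proof}
It suffices to show that $\varphi=\HH^n(\eta)$ on each chart $(V,\fU)$, for then
the equation defining $\kappa'$ is \eqref{char}. Put $W:=f^{-1}V$, and write
$\cC^\bullet$ for the \v Cech resolution by sheaves. The transfer of the
identification \eqref{cech} is induced by an internal morphism of resolutions
$u:\cC^\bullet(N\fU,N\cF)\to\cI^\bullet|_{NW}$. The composite
\[
  \cC^\bullet(\fU,\cF)\xrightarrow{\ \eta\ }\cC^\bullet(\fU,SN\cF)
  =S\cC^\bullet(N\fU,N\cF)\xrightarrow{\ Su\ }S\cI^\bullet|_W
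\]
is a morphism of acyclic resolutions extending $\eta:\cF|_W\to SN\cF|_W$. On the
cohomology of sections over $W$ it therefore induces $\varphi$, and by the choice
of $u$ it induces $\HH^n(\eta)$.
\end{proof}

Together, \ref{main} and \ref{same} prove \cite[7.5]{BS}. In particular we
recover the comparison of cohomology groups \cite[7.6]{BS}.

\begin{cor}
Let $X$ be proper over a *field $k$, and let $\cF$ be coherent on $X$. Then
$\HH^n(\eta):\HH^n(X,\cF)\to\HH^n(NX,N\cF)$ is bijective for all $n$.
\end{cor}

\begin{proof}
Take $Y=\operatorname{Spec}k$ in \ref{main}. A coherent sheaf on $Y$ is
isomorphic to some $\cO_Y^r$, for which $\eta$ is the identity of $k^r$. So
$\HH^n(\eta)=\kappa\circ\eta$ is bijective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar}
D.~Arapura, \emph{Frobenius amplitude, ultraproducts, and vanishing on singular
spaces}, arXiv:0806.1033.

\bibitem{Bl}
I.~Blechschmidt, \emph{An elementary and constructive proof of Grothendieck's
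generic freeness lemma}, arXiv:1807.01231.

\bibitem{BS}
L.~Br\"unjes and C.~Serp\'e, \emph{Enlargements of schemes},
arXiv:math/0604354.

\bibitem{BSet}
L.~Br\"unjes and C.~Serp\'e, \emph{\'Etale and motivic cohomology and
ultraproducts of schemes}, arXiv:0807.1007.

\bibitem{CS}
Y.~Cid-Ruiz and I.~Smirnov, \emph{Effective generic freeness and applications to
local cohomology}, arXiv:2302.08196.

\bibitem{DS}
L.~van den Dries and K.~Schmidt, \emph{Bounds in the theory of polynomial rings
over fields. A nonstandard approach}, Invent. Math. \textbf{76} (1984), 77--91.

\bibitem{EGA3}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere
partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem{EGA4}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde et
troisi\`eme parties}, Publ. Math. IH\'ES \textbf{24} (1965) and \textbf{28}
(1966).

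\bibitem{Hara}
N.~Hara, \emph{A characterization of rational singularities in terms of
injectivity of Frobenius maps}, Amer. J. Math. \textbf{120} (1998), 981--996.

\bibitem{Ko}
J.~Koll\'ar, \emph{Maps between local Picard groups}, arXiv:1407.5108.

\bibitem{Sch}
H.~Schoutens, \emph{Log-terminal singularities and vanishing theorems},
arXiv:math/0303189.

\bibitem{Sm}
K.~E.~Smith, \emph{Local cohomology and base change}, arXiv:1607.00062.

\end{thebibliography}

\end{document}
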